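\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fc}{\mathsf{c}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Exact State-by-state Minimax Constants\\ for Nonparametric Hidden Markov Models}
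\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic minimax risk, constant included, for each emission density of a hidden Markov model with any number of states. The risk is the integrated squared error over local Sobolev balls, and each state has its own regularity. One estimator attains the exact constant for all states at once, without knowing their regularities. The constant is given by a pointwise information matrix, and it depends on which of the other densities are rougher and which are smoother. The same estimator satisfies an oracle inequality that removes the logarithmic factors from the known state-by-state rates. The emission densities need only be distinct, rather than linearly independent.
\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) describes a time series whose distribution switches between finitely many unobserved regimes. The regime $X_t$ follows a Markov chain on $\{1,\dots,K\}$ with transition matrix $Q$. Given this chain, the observations $Y_t$ are independent and $Y_t$ has density $f_{X_t}$. The functions $f_1,\dots,f_K$ are the \emph{emission densities}.

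Because of the dependence between observations, these densities can be recovered without any parametric assumption. \citet{GCR16} proved this when $Q$ is invertible and the $f_k$ are linearly independent, and \citet{AHL16} showed that it suffices for the $f_k$ to be distinct. The purpose of this article is to find exactly how accurately each $f_k$ can be estimated from $Y_1,\dots,Y_n$.

\subsection{From state-by-state rates to exact constants}

The first rates were obtained with spectral methods \citep{BJR16,dCGLC17} and with penalized least squares \citep{dCGL16}. They are governed by the roughest of the $K$ densities. \citet{Leh18} introduced state-by-state adaptivity, in which $f_k$ is estimated at a rate that depends only on its own regularity $s_k$. For linearly independent densities, his selection rule yields a squared error of order $(n/\log^4 n)^{-2s_k/(2s_k+1)}$ with spectral estimators. With least squares estimators, and under an additional generic condition, $\log^4n$ is replaced by $\log n$.

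For two states, \citet{AGN25} obtained adaptive rates without logarithms, together with their dependence on the distance to the i.i.d.\ case. They also discovered that the rougher density can borrow strength from the smoother one. Their upper and lower bounds match up to multiplicative constants. To our knowledge these two papers contain the best available results on the integrated squared error (see also the review in \citealp{PLRH26}), and the exact constant has not been found for any $K\ge2$.

We improve on them in three ways.
\begin{itemize}
\item For every $K$, we find the constant $\Psi_k$ such that the local minimax risk for $f_k$ is equivalent to $\Psi_k\,n^{-2s_k/(2s_k+1)}$, and we attain it adaptively (Theorem~\ref{th:exact}). The regularities $s_1,\dots,s_K>0$ are arbitrary and may coincide.
\item For every $K$ and for general bases, we obtain the state-by-state rates with no logarithmic loss (Theorem~\ref{th:oracle} and Corollary~\ref{cor:rate}).
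\item Both results hold for distinct emission densities, with neither linear independence nor a generic condition.
\end{itemize}
We assume throughout that $K$ is known and that the densities are bounded. The exact constant is obtained around positive continuous densities. Unlike \citet{AGN25}, we do not let the parameters approach the i.i.d.\ case as $n$ grows.

The constant is built from the matrices
\begin{equation}\label{eq:J}
J(y)=\E\left[\frac{pp^\top}{p\cdot f(y)}\right],\qquad
p=\big(\Pb(X_0=l\mid Y_t,\ t\neq0)\big)_{1\le l\le K},
\end{equation}
where $f=(f_1,\dots,f_K)$. When $s_k$ differs from the other regularities, $\Psi_k$ is the constant of \citet{Pin80} with noise level
\[
d_k=\int_0^1\big(J_{UU}(y)^{-1}\big)_{kk}\,dy,\qquad U=\{l:s_l\le s_k\}.
\]
Thus smoother densities behave as if they were known, and rougher ones as if they were unconstrained. This gives the exact extent to which strength can be borrowed. It contrasts with additive regression, where the other components do not affect the constant \citep{HKM06}.

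\subsection{Weighting and shrinkage procedure}

Given all the other observations, $Y_0$ has density $p\cdot f$. The data therefore resemble a mixture with varying weights, whose components can be isolated by weighted empirical means \citep{Mai96}. The difficulty is that the best weights depend on all the emission densities, so the slow rate of a rough state could contaminate a smooth one.

We avoid this by computing the weights from binned data. Binned observations follow a parametric HMM exactly, a fact used by \citet{MR24}, following \citet{GRV18}, to estimate $Q$ efficiently. Here it makes the bias of the weighted means of order $n^{-1/2}$, up to logarithms, whatever the regularities. The pilot estimator rests on an inversion inequality. It is a quantitative version of the theorem of \citet{AHL16}; inequalities of this kind under linear independence appear in \citet{dCGL16}, \citet{Leh18} and \citet{MR24}.

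The weighted means are then denoised by blocks of frequencies. Blockwise shrinkage gives sharp adaptation in ordinary density estimation \citep{Efr85}, and we use weakly geometric blocks as in \citet{CT01}. Within a block, we regress the noise of state $k$ on the empirical coefficients of all the states. This step derives from the estimator of \citet{EM72}, whose blockwise version was proved sharp adaptive in a multivariate Gaussian sequence model by \citet{Mat22}. In our problem the noise is dependent, its covariance is unknown and varies with $y$, and each coordinate has its own rate. We therefore let the regression coefficients be functions of $y$, and we add a separate test for each state.

\subsection{Lower bound}

We use a local formulation of the minimax risk in the spirit of \citet{Gol91}, and the van Trees inequality \citep{GL95}. The least favourable prior perturbs several emission densities by one scalar Gaussian process. Its amplitude varies in space, as in heteroscedastic regression \citep{EP96}. The main point is that $J$ bounds the Fisher information of the HMM in rapidly oscillating directions.

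Section~\ref{sec:procedure} defines the estimator and proves its oracle inequalities. Section~\ref{sec:exact} gives the exact constants and Section~\ref{sec:conclusion} concludes. The remaining proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notations}

\begin{itemize}[itemsep=0pt]
\item $[K]=\{1,\dots,K\}$, and $e_1,\dots,e_K$ is the canonical basis of $\R^K$.
\item $|x|$ and $x\cdot x'$ are the Euclidean norm and product, and $\preceq$ is the order on symmetric matrices.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2[0,1]$, for scalar or vector functions. For operators and bilinear forms, $\|\cdot\|$ is the operator norm.
\item $C,c>0$ and $\rho\in(0,1)$ are constants that do not depend on $n$ and are uniform over the parameter set under study. The letter $\Lambda$ stands for a quantity of the form $C(\log n)^C$. All of them may change from line to line.
\end{itemize}

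\section{The state-by-state shrinkage procedure}\label{sec:procedure}

Section~\ref{sec:framework} states the assumptions, Section~\ref{sec:weights} constructs the weights, and Section~\ref{sec:estimator} defines and analyses the estimator.

\subsection{Framework and assumptions}\label{sec:framework}

Let $(X_t,Y_t)_{t\in\Z}$ be an HMM with $K\ge2$ states, observations in $[0,1]$ and parameter $\theta=(Q,f)$. We observe $Y_1,\dots,Y_n$.
\begin{description}
\item[{[HX]}] The hidden chain is irreducible, aperiodic and stationary, with law $\pi$.
\item[{[Hdist]}] $Q$ is invertible and $f_1,\dots,f_K$ are pairwise distinct.
\end{description}
A set $\Theta$ of parameters is \emph{admissible} if its elements satisfy [HX] and [Hdist], its densities are uniformly bounded, and it is compact when the densities are given the $L^2$ topology. For instance, a single parameter with bounded densities that satisfies [HX] and [Hdist] forms an admissible set.

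Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2[0,1]$, and let $f_k^{(M)}$ be the projection of $f_k$ on its first $M$ elements. We assume the following.
\begin{description}
\item[{[H$\varphi$]}] There is a constant $C_\varphi$ such that $\sum_{j\le M}\varphi_j(y)^2\le C_\varphi M$ for all $M$ and $y$.
\end{description}
Since the basis is otherwise arbitrary, the results of this section carry over to any atomless standard probability space, such as $[0,1]^D$, by a measure-preserving change of variable.

\subsection{Pilot estimator and weights}\label{sec:weights}

Let $m$ be the smallest power of two larger than $\sqrt{\log n}$, and let $\epsilon=1/m$. Cut $[0,1]$ into $m$ equal bins, and write $\bar f_l$ for the function obtained by averaging $f_l$ on each bin. Let $W_t$ be the list of the bins containing the observations $Y_{t+i}$, $0<|i|\le m$. The first $n_0=\lfloor n/\log n\rfloor$ observations are used as follows.

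\begin{enumerate}[{\bf [Step 1]},leftmargin=*]
\item Let $\hat g$ be the histogram of the vectors $(Y_t,\dots,Y_{t+2K})$, $1\le t\le n_0-2K$, on the $m^{2K+1}$ products of bins. Consider all $K$-state HMMs with any initial law and with emission densities constant on the bins. Choose one, $(\tilde\pi,\tilde Q,\tilde f)$, whose density of $2K+1$ consecutive observations is closest to $\hat g$ in $L^1$.

\item Let $\tilde\Pb$ be the law of this HMM started from $\tilde\pi$ at time $-m$. Let $\tilde p(w)$ be the law of $X_0$ given $W_0=w$ under $\tilde\Pb$, chosen arbitrarily if $w$ has probability zero. Set
\[
\tilde J(y)=\tilde\E\left[\frac{\tilde p(W_0)\tilde p(W_0)^\top}{\tilde p(W_0)\cdot\tilde f(y)+\epsilon}\right],\qquad
\psi(w,y)=\frac{\tilde J(y)^{-1}\tilde p(w)}{\tilde p(w)\cdot\tilde f(y)+\epsilon},
\]
with $\psi(w,y)=0$ if $\tilde J(y)$ is singular.
\end{enumerate}

Let $\tau$ be a permutation of $[K]$ that minimizes
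\[
\sum_l|\tilde\pi_{\tau(l)}-\pi_l|+\sum_{l,l'}|\tilde Q_{\tau(l)\tau(l')}-Q_{ll'}|+\sum_l\|\tilde f_{\tau(l)}-\bar f_l\|_1,
\]
and let $\Delta_0$ be the minimum. Relabelling the pilot only relabels the output of our procedure. In the lemmas and proofs we therefore relabel it so that $\tau$ is the identity.

Holding $\psi$ fixed and taking expectations under the true stationary law, define
\[
f^\psi(y)=\E[\psi(W_0,y)f_{X_0}(y)],\qquad
\Sigma(y)=\E[\psi(W_0,y)\psi(W_0,y)^\top f_{X_0}(y)].
\]
Since $W_0$ and $Y_0$ are independent given $X_0$, the mean of $\psi(W_0,Y_0)h(Y_0)$ is $\int f^\psi h$, and its matrix of second moments is $\int\Sigma h^2$.

\begin{lemma}\label{lem:pilot}
Let $\Theta$ be admissible. For $n$ large enough and all $\theta\in\Theta$, we have $\E\Delta_0^2\le\Lambda/n$. In particular the event $\cE=\{\Delta_0\le m^{-4}\}$ has probability at least $1-\Lambda/n$. On $\cE$,
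\[
|\psi|\le Cm,\qquad \|f^\psi-f\|_\infty\le Cm^2\Delta_0,\qquad \int_0^1\tr\Sigma\le C.
\]
\end{lemma}
\begin{proof}
See Section~\ref{sec:proof-pilot}.
\end{proof}

\subsection{Estimator and oracle inequality}\label{sec:estimator}

Set $\nu_0=0$ and $\nu_{i+1}=\lfloor(1+\epsilon)\nu_i\rfloor+1$. The \emph{blocks} are the sets
\[
B=\{j\ge1:\nu_i\le\lfloor j/2\rfloor<\nu_{i+1}\},\qquad\text{for all $i$ such that }\nu_i\le n.
\]
There are $O(m\log n)$ of them, and they cover $\{1,\dots,n\}$. Each satisfies $|B|\le6n$ and $\max B\le2(m+1)|B|$. Those that meet $\{1,\dots,M\}$ are contained in $\{1,\dots,3M\}$.

Let $P_B$ be the projection on the span of $(\varphi_j)_{j\in B}$, with kernel $\kappa_B(y,y')=\sum_{j\in B}\varphi_j(y)\varphi_j(y')$. By [H$\varphi$], $\kappa_B(y,y)\le Cm|B|$. Let $P_\infty=I-\sum_BP_B$.

Let $\cV$ be the space of $\R^K$-valued trigonometric polynomials of degree at most $m$ on $[0,1]$, with the $L^2$ norm. It contains the constant functions $e_k$, and $\|v\|_\infty\le\sqrt{2m+1}\,\|v\|$ on $\cV$. Finally let $\cI=\{n_0+m+1,\dots,n-m\}$, $n_1=|\cI|$ and $\sigma_B^2=|B|/n_1$.

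\begin{enumerate}[{\bf [Step 1]},leftmargin=*,start=3]
\item For $v,w\in\cV$, write $v_t=v(Y_t)\cdot\psi(W_t,Y_t)$ and likewise $w_t$. For each block, set
\[
Z_Bv=\frac1{n_1}\sum_{t\in\cI}v_t\,\kappa_B(Y_t,\cdot),\qquad
\hat\Gamma_B(v,w)=\frac1{n_1^2}\sum_{t\in\cI}v_tw_t\,\kappa_B(Y_t,Y_t).
\]
\item For each state $k$ and each block, let $\hat v$ minimize
\[
\|Z_Bv\|^2-2\hat\Gamma_B(v,e_k)+\epsilon\sigma_B^2\|v\|^2
\]
over $\cV$. Set $\hat f_{k,B}=Z_B(e_k-\hat v)$ if $\|Z_Be_k\|^2>\hat\Gamma_B(e_k,e_k)+\epsilon\sigma_B^2$, and $\hat f_{k,B}=0$ otherwise.
\item Let $\hat f_k$ be the $L^2$ projection of $\sum_B\hat f_{k,B}$ on the closed convex set of probability densities bounded by $m$.
\end{enumerate}

The function $Z_Be_k$ is an almost unbiased estimator of $P_Bf_k$. Step~4 subtracts from it a prediction of its noise, found by solving a linear system of size $K(2m+1)$. No step involves an unknown constant.

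For fixed $\psi$, the means of $Z_B$ and $\hat\Gamma_B$ under the stationary law are
\[
\bar Z_Bv=P_B(v\cdot f^\psi),\qquad
\Gamma_B(v,w)=\frac1{n_1}\int_0^1v^\top\Sigma w\;\kappa_B(y,y)\,dy.
\]
Let $\Xi_B=Z_B-\bar Z_B$, and let $\Pi_B$ be the orthogonal projection on the range of $\bar Z_B$. All the randomness in a block is summarized by
\[
\Delta_B=\sigma_B^{-2}\|\Xi_B^*\Xi_B-\Gamma_B\|+\sigma_B^{-2}\|\hat\Gamma_B-\Gamma_B\|+\sigma_B^{-1}\|\Pi_B\Xi_B\|.
\]
Write $\cF=\sigma(X_t,Y_t:t\le n_0)$.

\begin{lemma}\label{lem:noise}
Let $\Theta$ be admissible and assume {\rm[H$\varphi$]}. For $n$ large enough, on $\cE$, every block satisfies $\E[\Delta_B^2\mid\cF]\le\Lambda/|B|$.
\end{lemma}
\begin{proof}
See Section~\ref{sec:proof-noise}.
\end{proof}

We compare $\hat f_k$ with the linear estimators $\sum_BZ_B(e_k-v_B)$, whose risk is essentially
\[
\cR_k((v_B)_B)=\sum_B\Big\{\|P_B(v_B\cdot f)\|^2+\Gamma_B(e_k-v_B,e_k-v_B)\Big\}+\|P_\infty f_k\|^2.
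\]
In the next inequality, the leading constant tends to one and the second term involves only the state $k$.

\begin{proposition}\label{prop:oracle}
Let $\Theta$ be admissible and assume {\rm[H$\varphi$]}. For $n$ large enough, the following holds on $\cE$ for all $\theta\in\Theta$, $k\in[K]$ and $a\ge1$, and for every deterministic family $(v_B)_B$ in $\cV$ with $\|v_B\|\le a$:
\[
\E\big[\|\hat f_k-f_k\|^2\mid\cF\big]\le(1+C\epsilon)\cR_k((v_B)_B)
+Ca^2\sum_B\min\big(\|P_Bf_k\|^2,\epsilon\sigma_B^2\big)+a^2\Lambda\Big(\Delta_0^2+\frac1n\Big).
\]
\end{proposition}

\begin{proof}
Fix a block. Drop the index $B$, write $e=e_k$, and rescale $Z$, $\bar Z$, $\Gamma$ and $\hat\Gamma$ so that $\sigma_B=1$. Define the ideal risk, the loss and the criterion by
\begin{align*}
R(v)&=\|\bar Zv\|^2+\Gamma(e-v,e-v),\\
\mathcal L(v)&=\|Z(e-v)-\bar Ze\|^2=\|\Xi(e-v)-\bar Zv\|^2,\\
\mathcal C(v)&=\|Zv\|^2-2\hat\Gamma(v,e)+\Gamma(e,e).
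\end{align*}
Let $\beta=\|\bar Ze\|$ and $\eta=\epsilon^2/16$.

Suppose first that $\Delta\le\eta$. Expanding the squares gives
\[
|\mathcal L(v)-R(v)|\le\eta\|e-v\|^2+2\eta\|e-v\|\|\bar Zv\|,\qquad
|\mathcal C(v)-R(v)|\le\eta\|v\|^2+2\eta\|v\|\|\bar Zv\|+2\eta\|v\|.
\]
Since $\|\bar Zv\|^2\le R(v)$, both are at most $4\eta(1+\|v\|^2+R(v))\le\frac\epsilon4R_\epsilon(v)$, where $R_\epsilon(v)=R(v)+\epsilon(1+\|v\|^2)$. As $\hat v$ minimizes $\mathcal C(v)+\epsilon(1+\|v\|^2)$, we get for every $v\in\cV$
\[
\mathcal L(\hat v)\le\frac{(1+\epsilon/4)^2}{1-\epsilon/4}R_\epsilon(v)\le(1+2\epsilon)R_\epsilon(v).
\]
Moreover,
\[
\big|\|Ze\|^2-\hat\Gamma(e,e)-\beta^2\big|\le2\eta+2\eta\beta\le3\eta+\eta\beta^2.
\]
If Step~4 sets the block to zero, it follows that the loss $\beta^2$ is at most $2\epsilon$. If it keeps the block, it follows that $\beta^2\ge\epsilon/2$, so that $\epsilon\le2\min(\beta^2,\epsilon)$. In both cases,
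\begin{equation}\label{eq:block}
\|\hat f_{k,B}-\bar Ze\|^2\le(1+2\epsilon)R(v)+6(1+\|v\|^2)\min(\beta^2,\epsilon).
\end{equation}

Suppose now that $\Delta>\eta$. The bound on $\psi$ gives $\|\Gamma\|+\|\hat\Gamma\|\le\Lambda$. Comparing $\hat v$ with $0$ gives
\[
\|Z\hat v\|^2\le2\hat\Gamma(\hat v,e)-\epsilon\|\hat v\|^2\le\Lambda.
\]
If the block is set to zero, then $\|Ze\|^2\le\Lambda$. Thus $\|\hat f_{k,B}-Ze\|^2\le\Lambda$ in both cases. Since $\|\Xi e\|^2\le\Lambda+\Delta$, the loss is at most $\Lambda(1+\Delta)$, hence at most $\Lambda\Delta^2$.

So \eqref{eq:block} always holds once $\Lambda\Delta^2$ is added to its right-hand side. In the original scale this term is $\Lambda\sigma_B^2\Delta_B^2$, whose conditional expectation is at most $\Lambda/n$ by Lemma~\ref{lem:noise}. Summing over the blocks gives the stated bound for $\sum_B\hat f_{k,B}$, with $f^\psi$ in place of $f$ on both sides.

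To return to $f$, use $(x+x')^2\le(1+\epsilon)x^2+(1+m)x'^2$, the bound $\|f^\psi-f\|_\infty\le\Lambda\Delta_0$, and the fact that there are at most $\Lambda$ blocks. Finally, Step~5 does not increase the error, because $\|f_k\|_\infty\le m$ for large $n$.
\end{proof}

The properties of the blocks imply that, for all $M$,
\begin{equation}\label{eq:remainder}
\sum_B\min\big(\|P_Bf_k\|^2,\epsilon\sigma_B^2\big)\le\|f_k-f_k^{(M)}\|^2+\frac{3\epsilon M}{n_1}.
\end{equation}

\begin{theorem}\label{th:oracle}
Let $\Theta$ be admissible and assume {\rm[H$\varphi$]}. There is a constant $C$ such that, for $n$ large enough, all $\theta\in\Theta$ and all $k\in[K]$,
\[
\E\|\hat f_{\tau(k)}-f_k\|^2\le C\min_{1\le M\le n}\Big\{\|f_k-f_k^{(M)}\|^2+\frac Mn\Big\}+\frac{C(\log n)^C}{n}.
\]
\end{theorem}
\begin{proof}
Take $v_B=0$ if $B$ meets $\{1,\dots,M\}$, and $v_B=e_k$ otherwise. By [H$\varphi$] and Lemma~\ref{lem:pilot}, on $\cE$,
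\[
\cR_k((v_B)_B)\le\frac{3C_\varphi M}{n_1}\int_0^1\Sigma_{kk}+\|f_k-f_k^{(M)}\|^2\le\frac{CM}n+\|f_k-f_k^{(M)}\|^2.
\]
Apply Proposition~\ref{prop:oracle} and \eqref{eq:remainder}, then take expectations. The loss never exceeds $2m$, so the complement of $\cE$ contributes at most $\Lambda/n$.
\end{proof}

Taking $M$ of order $n^{1/(2s_k+1)}$ gives the state-by-state rates.

\begin{corollary}\label{cor:rate}
Assume {\rm[HX]}, {\rm[Hdist]} and {\rm[H$\varphi$]}, and that the emission densities are bounded. For each $k$ such that $\|f_k-f_k^{(M)}\|=O(M^{-s_k})$ with $s_k>0$,
\[
\E\|\hat f_{\tau(k)}-f_k\|^2=O\big(n^{-2s_k/(2s_k+1)}\big).
\]
\end{corollary}

\section{Exact constants and theoretical guarantees}\label{sec:exact}

Section~\ref{sec:local} defines the local minimax risk and the constant $\Psi_k$. Section~\ref{sec:main} shows that the estimator above attains it.

\subsection{Framework and assumptions}\label{sec:local}

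We now use the trigonometric basis $\varphi_1=1$, $\varphi_{2i}=\sqrt2\cos(2\pi i\,\cdot)$, $\varphi_{2i+1}=\sqrt2\sin(2\pi i\,\cdot)$. The frequency of $\varphi_j$ is $\lfloor j/2\rfloor$, and $\kappa_B(y,y)=|B|$. Write
\[
\fc_j(u)=\int_0^1u(y)e^{-2\pi\mathrm ijy}\,dy,\qquad |u|_s^2=\sum_{j\in\Z}|j|^{2s}|\fc_j(u)|^2.
\]
Fix regularities $s_1,\dots,s_K>0$, radii $L_1,\dots,L_K>0$ and a centre $\theta^0=(Q^0,f^0)$.
\begin{description}
\item[{[Hloc]}] $\theta^0$ satisfies [HX] and [Hdist]. Each $f_l^0$ is positive, continuous and $1$-periodic, and $|f_l^0|_{s_l}<\infty$.
\end{description}
Let $\Theta_\delta$ be the set of parameters $(Q,f)$ such that
\[
\|Q-Q^0\|\le\delta,\qquad \|f_l-f_l^0\|_\infty\le\delta,\qquad |f_l-f_l^0|_{s_l}^2\le L_l\quad\text{for all }l\in[K].
\]
This set is admissible for small $\delta$. The local minimax risk of state $k$ is
\[
\cR^*_{n,k}(\delta)=\inf_{\check f}\sup_{\theta\in\Theta_\delta}\E_\theta\|\check f-f_k\|^2.
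\]
The infimum is over all estimators, including those that depend on $\theta^0$, on the $s_l$ and on the $L_l$.

To name the outputs of our procedure, let $\hat\tau$ be a permutation that minimizes $\sum_l\|\tilde f_{\hat\tau(l)}-f_l^0\|_1$. The centre is used for this purpose only. Note that $\hat f_{\hat\tau(k)}$ is one of the estimators allowed in the infimum.

Let $p$ and $J$ be defined by \eqref{eq:J} under $\theta^0$.

\begin{lemma}\label{lem:J}
Assume {\rm[Hloc]}. The coordinates of $p$ are bounded below by a positive constant. The function $J$ is continuous and periodic, and each $J(y)$ is positive definite with positive entries.
\end{lemma}
\begin{proof}
See Section~\ref{sec:proof-J}.
\end{proof}

Fix a state $k$, and write
\[
s=s_k,\qquad T=\{l:s_l=s\},\qquad U=\{l:s_l\le s\}.
\]
Let $\R^U$ be the space of vectors of $\R^K$ that vanish outside $U$. For $\lambda\in(0,\infty)^T$, set $|z|_\lambda=(\sum_{l\in T}\lambda_lz_l^2)^{1/2}$ and
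\begin{equation}\label{eq:G}
G_\lambda(y,\omega)=\max_{z\in\R^U}\big\{2z_k-z^\top J(y)z-2|\omega|^s|z|_\lambda\big\}.
\end{equation}
This function is nonnegative and bounded, and it vanishes when $|\omega|^s\sqrt{\lambda_k}\ge1$. Writing $\iint$ for the integral over $(y,\omega)\in[0,1]\times\R$, define
\begin{equation}\label{eq:Psi}
\Psi_k=\inf_{\lambda\in(0,\infty)^T}H(\lambda),\qquad H(\lambda)=\sum_{l\in T}\lambda_lL_l+\iint G_\lambda .
\end{equation}

\subsection{The exact minimax risk}\label{sec:main}

\begin{theorem}\label{th:exact}
Assume {\rm[Hloc]}. For every $k\in[K]$,
\[
\lim_{\delta\to0}\liminf_{n\to\infty}n^{\frac{2s_k}{2s_k+1}}\,\cR^*_{n,k}(\delta)
=\lim_{\delta\to0}\limsup_{n\to\infty}n^{\frac{2s_k}{2s_k+1}}\sup_{\theta\in\Theta_\delta}\E_\theta\|\hat f_{\hat\tau(k)}-f_k\|^2=\Psi_k .
\]
\end{theorem}
\begin{proof}
The first quantity is at most the second. Section~\ref{sec:proof-upper} shows that the second is at most $\Psi_k$, and Section~\ref{sec:proof-lower} shows that the first is at least $\Psi_k$.
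\end{proof}

The same family $(\hat f_1,\dots,\hat f_K)$ is thus optimal for all states, regularities, radii and centres. Formula \eqref{eq:Psi} is a convex minimization in $|T|$ variables, which can be solved explicitly when there is no tie.

\begin{corollary}\label{cor:pinsker}
Assume {\rm[Hloc]} and that $s_l\neq s_k$ for all $l\neq k$. Let $J_{UU}$ be the submatrix of $J$ indexed by $U$. Then
\[
\Psi_k=\big((2s_k+1)L_k\big)^{\frac1{2s_k+1}}\Big(\frac{2s_k\,d_k}{s_k+1}\Big)^{\frac{2s_k}{2s_k+1}},\qquad
d_k=\int_0^1\big(J_{UU}(y)^{-1}\big)_{kk}\,dy.
\]
\end{corollary}
\begin{proof}
For fixed $z_k$, the minimum of $z^\top Jz$ over $\R^U$ is $z_k^2/(J_{UU}^{-1})_{kk}$. Hence $G_\lambda=(J_{UU}^{-1})_{kk}(1-|\omega|^s\sqrt\lambda)_+^2$, and
\[
H(\lambda)=\lambda L_k+\frac{4s^2d_k}{(s+1)(2s+1)}\,\lambda^{-1/(2s)}.
\]
Minimizing in $\lambda$ gives the result.
\end{proof}

\begin{remark}
For an i.i.d.\ sample from $f_k$, the minimax constant is given by the same formula with $d_k=1$ \citep{EP82}. Observing the hidden states would therefore correspond to $d_k=1/\pi_k$. By Lemma~\ref{lem:J}, $J_{kk}(y)<\pi_k/f_k^0(y)$, so that
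\[
\frac1{\pi_k}<\int_0^1\frac{dy}{J_{kk}(y)}\le d_k\le\int_0^1\big(J(y)^{-1}\big)_{kk}\,dy.
\]
Hiding the states thus always has a strictly positive cost. The second inequality is an equality if $f_k$ is the roughest density, and the third if it is the smoothest. Since the entries of $J$ are positive, the second inequality is strict as soon as some density is rougher than $f_k$. The rate of a state depends only on its own regularity, but its constant does depend on the other regularities.
\end{remark}

\section{Conclusion and perspectives}\label{sec:conclusion}

We have found the exact local minimax risk for each emission density of an HMM, and an estimator that attains it adaptively for all states. The same estimator reaches the state-by-state rates without logarithmic loss when the emission densities are merely distinct.

Our estimator is meant as a theoretical benchmark, and we have not studied it numerically. Step~1 is a nonconvex minimization, and the number of bins grows very slowly. The proofs use Step~1 only through the bound $\E\Delta_0^2\le\Lambda/n$, so any faster pilot with this property can replace it. Two questions remain open here: the exact constant when the densities may vanish, and its behaviour when the parameters approach the i.i.d.\ case as $n$ grows.

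\appendix

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large enough, uniformly over the admissible set under study.

\subsection{Mixing and dual functions}\label{sec:prelim}

Under [HX], all entries of $Q^{K^2}$ are positive, by Wielandt's bound. By compactness they are bounded below on $\Theta$. Hence $\pi_l\ge c$ and $|Q^q(l,l')/\pi_{l'}-1|\le C\rho^q$ for all $q\ge1$. The Markov property then gives three facts.
\begin{enumerate}[(M1)]
\item Consider at most four groups of observations, lying in time intervals separated by at least $q$. Their joint law has density $1+O(\rho^q)$ with respect to the product of their laws.
\item If $F_t$ is a fixed function of $(Y_{t-q},\dots,Y_{t+q})$, the average of $n'$ consecutive $F_t$ has variance at most $C(q+1)\E F_0^2/n'$.
\item Given $\cF$, the law of $(Y_t)_{t>n_0}$ has density at most $C$ with respect to its stationary law.
\end{enumerate}

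Let $a_l$ be $\pi_l$ times the conditional density of $(Y_{-K},\dots,Y_{-1})$ given $X_0=l$. Let $c_l$ be the conditional density of $(Y_1,\dots,Y_K)$ given $X_0=l$. The density of $(Y_{-K},\dots,Y_K)$ is then
\[
g=\sum_la_l\otimes f_l\otimes c_l.
\]

Each of the families $(a_l)$ and $(c_l)$ is linearly independent. This fact is due to \citet{AHL16}, and we recall a proof. Let $V_d\subset\R^K$ be the space of vectors $(\E[h(Y_1,\dots,Y_d)\mid X_0=l])_l$ with $h$ bounded. These spaces increase with $d$ and $V_0=\R\one$, so $V_d=V_{d+1}$ for some $d<K$.

For a bounded function $h$ on $[0,1]$, let $D_h=\diag(\int hf_l)$. Then $QD_hV_d\subset V_{d+1}=V_d$. Taking $h=1$ and using that $Q$ is invertible gives $QV_d=V_d$. Therefore $D_hV_d\subset V_d$ for every $h$. Choose $h$ such that the numbers $\int hf_l$ are distinct. The vectors $D_h^i\one$, $i\ge0$, then span $\R^K$, so $V_K=\R^K$ and $(c_l)$ is linearly independent. The same argument for the reversed chain applies to $(a_l)$.

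By compactness, the Gram matrices of both families have eigenvalues at least $c$ on $\Theta$, and $\|f_l-f_{l'}\|_1\ge c$ for $l\ne l'$. Since $\bar f_l\to f_l$ in $L^2$ uniformly on $\Theta$, the same holds for $(Q,\bar f)$. Consequently, for either parameter, there are functions $\alpha_i$ in the span of $(a_l)$ and $\gamma_i$ in the span of $(c_l)$ such that
\begin{equation}\label{eq:dual}
\int\alpha_ia_l=\int\gamma_ic_l=\one_{\{i=l\}},\qquad \|\alpha_i\|_\infty+\|\gamma_i\|_\infty\le C.
\end{equation}
For $(Q,\bar f)$, these functions are constant on products of bins.

\subsection{Proof of Lemma \ref{lem:pilot}}\label{sec:proof-pilot}

\subsubsection{An inversion inequality}

In this subsection $g,a_l,c_l,\alpha_i,\gamma_i$ refer to the parameter $(Q,\bar f)$. Write $\tilde g=\sum_l\tilde a_l\otimes\tilde f_l\otimes\tilde c_l$ for the corresponding decomposition of the pilot density, and set $\eta=\|\tilde g-g\|_1$. We claim that
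\begin{equation}\label{eq:inversion}
\Delta_0\le C\eta.
\end{equation}
Since $\Delta_0$ is bounded, we may assume that $\eta$ is small. For functions, $O(\eta)$ refers to the $L^1$ norm.

Let $A_{il}=\int\alpha_i\tilde a_l$ and $S_{lj}=\int\tilde c_l\gamma_j$. These matrices are bounded by \eqref{eq:dual}. Integrating $\tilde g-g$ against $\alpha_i$ in its first $K$ variables and $\gamma_j$ in its last $K$ variables gives
\[
A\diag(\tilde f)\,S=\diag(\bar f)+O(\eta).
\]
Integrating the remaining variable gives $AS=I+O(\eta)$. So $S$ is invertible and $S^{-1}=(AS)^{-1}A=A+O(\eta)$. It follows that $A\diag(\tilde f)=\diag(\bar f)A+O(\eta)$, that is,
\begin{equation}\label{eq:Ail}
|A_{il}|\,\|\tilde f_l-\bar f_i\|_1=O(\eta)\qquad\text{for all }i,l.
\end{equation}
Integrating $\tilde g-g$ against $\alpha_i$ in the first $K$ variables and against $1$ in the middle one gives
\begin{equation}\label{eq:Ac}
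\sum_lA_{il}\tilde c_l=c_i+O(\eta),\qquad\text{hence}\qquad\sum_lA_{il}=1+O(\eta).
\end{equation}
Each row $i$ of $A$ thus has an entry $A_{il}\ge1/(2K)$, and for this $l$ we have $\tilde f_l=\bar f_i+O(\eta)$ by \eqref{eq:Ail}. Since the $\bar f_i$ are separated, different rows give different indices $l$. After relabelling, $\tilde f_i=\bar f_i+O(\eta)$ for all $i$. Then \eqref{eq:Ail} gives $A_{il}=O(\eta)$ for $l\ne i$, and \eqref{eq:Ac} gives $\tilde c_i=c_i+O(\eta)$.

Let $b_l$ be the conditional density of $(Y_0,\dots,Y_{K-1})$ given $X_0=l$. It is the tensor product of $\bar f_l$ and a marginal of $c_l$, so $\tilde b_l=b_l+O(\eta)$. We have $c_i=\sum_lQ_{il}b_l$, and the marginal of $g$ on its first $K$ variables is $\sum_l\pi_lb_l$. The same identities hold for the pilot. Therefore
\[
\sum_l(\tilde Q_{il}-Q_{il})b_l=O(\eta),\qquad\sum_l(\tilde\pi_l-\pi_l)b_l=O(\eta).
\]
The bounded functions $\sum_iQ_{ij}\gamma_i$, $j\in[K]$, are biorthogonal to $(b_l)$. Integrating against them proves \eqref{eq:inversion}.

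The parameter $(\pi,Q,\bar f)$ is a candidate in Step~1, so $\eta\le2\|\hat g-g\|_1$. Also $\E\hat g=g$. By Cauchy--Schwarz and (M2), $\E\|\hat g-g\|_1^2\le Cm^{2K+1}/n_0$. This proves $\E\Delta_0^2\le\Lambda/n$, and Markov's inequality bounds the probability of the complement of $\cE$.

\subsubsection{The weights}

We work on $\cE$. Comparing the two binned HMMs one transition and one emission at a time shows that the laws of $(X_0,W_0)$ under $\Pb$ and $\tilde\Pb$ satisfy
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}\le Cm\Delta_0.\qquad\text{Moreover,}\qquad\|\tilde f_l-\bar f_l\|_\infty\le m\Delta_0 .
\end{equation}
For $x\in\R^K$, let $h=\sum_lx_l\gamma_l(Y_1,\dots,Y_K)/\pi_l$. This is a function of $W_0$, with $|h|\le C|x|$ and $\E[h\,x_{X_0}]=|x|^2$. By \eqref{eq:TV},
\[
\tilde\E[h\;x\cdot\tilde p(W_0)]=\tilde\E[h\,x_{X_0}]\ge|x|^2/2.
\]
By Cauchy--Schwarz, $\tilde\E[\tilde p\tilde p^\top]\succeq cI$. Since $\tilde f$ is bounded, $\tilde J(y)\succeq cI$, and so $|\psi|\le Cm$.

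By the definition of $\psi$,
\[
\tilde\E[\psi(W_0,y)f_{X_0}(y)]=\tilde\E[\psi(W_0,y)\tilde p(W_0)^\top]f(y)=f(y).
\]
This identity involves the true $f$, not its binned version. With \eqref{eq:TV}, it gives $\|f^\psi-f\|_\infty\le Cm^2\Delta_0$. In the same way,
\begin{equation}\label{eq:Sigmatilde}
\tilde\Sigma(y):=\tilde\E[\psi\psi^\top(W_0,y)\tilde f_{X_0}(y)]=\tilde\E[\psi\psi^\top(W_0,y)\;\tilde p\cdot\tilde f(y)]\preceq\tilde J(y)^{-1}\preceq CI.
\end{equation}
The function $\psi(w,\cdot)$ is constant on the bins. The average of $\Sigma$ on the bin of $y$ is therefore
\[
\E[\psi\psi^\top(W_0,y)\bar f_{X_0}(y)]=\tilde\Sigma(y)+O(m^3\Delta_0),
\]
which proves $\int\tr\Sigma\le C$. \qed

\subsection{Proof of Lemma \ref{lem:noise}}\label{sec:proof-noise}

By (M3), it suffices to prove the bound under the stationary law with $\psi$ fixed. Write $b=|B|$ and drop the index $B$. Since $\dim\cV\le\Lambda$, we may treat each matrix entry separately. Let $v,w$ be unit vectors of $\cV$, so that $|v_t|$, $|w_t|$, $\|\bar Zv\|$ and $\|\bar Zw\|$ are at most $\Lambda$.

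If $u$ is a unit vector in the range of $\bar Z$, then $\langle\Xi v,u\rangle$ is the centred average of $v_tu(Y_t)$. By (M2), its variance is at most $\Lambda/n\le\Lambda\sigma^2/b$. Similarly,
\[
\Var\hat\Gamma(v,w)\le\Lambda b^2/n^3\le\Lambda\sigma^4/b.
\]
It remains to show that
\begin{equation}\label{eq:fourth}
\E\big(\langle\Xi v,\Xi w\rangle-\Gamma(v,w)\big)^2\le\Lambda b/n^2.
\end{equation}

We have $\langle\Xi v,\Xi w\rangle=n_1^{-2}\sum_{t,t'}h_{tt'}$, where $h_{tt'}$ is the inner product of the centred variables $v_t\kappa(Y_t,\cdot)-\bar Zv$ and $w_{t'}\kappa(Y_{t'},\cdot)-\bar Zw$. Explicitly,
\[
h_{tt'}=v_tw_{t'}\kappa(Y_t,Y_{t'})-v_t(\bar Zw)(Y_t)-w_{t'}(\bar Zv)(Y_{t'})+\langle\bar Zv,\bar Zw\rangle.
\]
For $t\ne t'$ the pair $(Y_t,Y_{t'})$ has a bounded density, and the integral of $\kappa^2$ over $[0,1]^2$ is $b$. Hence
\[
|h_{tt'}|\le\Lambda b\ \text{ for all }t,t',\qquad
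\E h_{tt'}^2\le\Lambda b\ \text{ for }t\neq t',\qquad
\E h_{tt}=n_1\Gamma(v,w)+O(\Lambda).
\]
Call two times \emph{linked} if they differ by at most $q=2m+\lceil\log^2n\rceil$. By (M1), groups of terms with no link between them can be treated as independent. The resulting error is smaller than any power of $1/n$, and we call it negligible.

The mean of $h_{tt'}$ is negligible if $t$ and $t'$ are not linked. It is at most $\Lambda\sqrt b$ in absolute value if they are linked and distinct. Thus
\[
|\E\langle\Xi v,\Xi w\rangle-\Gamma(v,w)|\le\Lambda\sqrt b/n.
\]
The variance is $n_1^{-4}\sum\Cov(h_{t_1t_2},h_{t_3t_4})$. Sort the quadruples according to the connected components of the graph of links on the positions $\{1,2,3,4\}$.
\begin{itemize}
\item If some position is isolated, or if the components are $\{1,2\}$ and $\{3,4\}$, the covariance is negligible.
\item If the components form one of the two other pairings, then $t_1\ne t_2$ and $t_3\ne t_4$. There are $O(n^2q^2)$ such quadruples, and each contributes at most $\Lambda b$ by Cauchy--Schwarz.
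\item There are $O(nq^3)$ connected quadruples, and each contributes at most $\Lambda b^2$.
\end{itemize}
Since $b\le6n$, the variance is at most $\Lambda b/n^2$. This proves \eqref{eq:fourth}. \qed

\subsection{Proof of Lemma \ref{lem:J}}\label{sec:proof-J}

We work under $\theta^0$ and drop the superscript. For $a,b\ge1$, let $p^{a,b}$ be the law of $X_0$ given $X_{-a}$, $X_b$ and $(Y_t)_{t\ne0}$. By the Markov property, $p^{a,b}_l$ is proportional to $F_{X_{-a},l}F'_{l,X_b}$, where
\[
F=Q\prod_{t=-a+1}^{-1}\big(\diag f(Y_t)\,Q\big),\qquad F'=Q\prod_{t=1}^{b-1}\big(\diag f(Y_t)\,Q\big).
\]
Any product of $K^2$ consecutive factors has all its entries in $[c,C]$. Taking $a=b=K^2$ and using $p=\E[p^{a,b}\mid Y_t,\ t\ne0]$ gives $p_l\ge c$.

We will also need a forgetting property. By the theorem of \citet{Bir57}, matrices with entries in $[c,C]$ contract Hilbert's projective metric by a fixed factor less than one. Nonnegative matrices with no zero row or column do not expand it. So for $a,b\ge K^2$, the rows of $F$ are within distance $C\rho^a$ of each other in this metric, and the columns of $F'$ are within distance $C\rho^b$. Changing $X_{-a}$ and $X_b$ thus changes $p^{a,b}$ by at most $C\rho^{\min(a,b)}$, whence
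\begin{equation}\label{eq:forget}
|p^{a,b}-p|\le C\rho^{\min(a,b)}.
\end{equation}

The continuity and periodicity of $J$, and the positivity of its entries, follow from \eqref{eq:J}. Finally, take $h=\sum_lx_l\gamma_l(Y_1,\dots,Y_K)/\pi_l$ with the functions $\gamma_l$ of $\theta^0$. Then $\E[h\;x\cdot p]=|x|^2$ and $|h|\le C|x|$. Hence $\E[pp^\top]\succeq cI$, and $J(y)\succeq cI$. \qed

\subsection{Proof of Theorem \ref{th:exact}: upper bound}\label{sec:proof-upper}

Let $N=n^{1/(2s+1)}$, so that the target rate is $N^{-2s}=N/n$. Fix $\eta>0$ and $\lambda\in(0,\infty)^T$. Terms $o(\cdot)$ are uniform over $\Theta_\delta$.

\subsubsection{The weights are efficient}

We show that for $\delta$ small enough and $n$ large enough, on $\cE$,
\begin{equation}\label{eq:efficient}
\Sigma(y)\preceq(1+\eta)J(y)^{-1}\qquad\text{for all }y.
\end{equation}
By \eqref{eq:TV} and the continuity of $f^0$, we have $\|\tilde f_l-f_l^0\|_\infty\le\delta+o(1)$. In particular $\hat\tau=\tau$ on $\cE$. Also $\tilde f_l\ge c$, so that $|\psi|\le C$. By \eqref{eq:TV} and \eqref{eq:Sigmatilde},
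\[
\Sigma(y)\preceq\tilde J(y)^{-1}+(C\delta+o(1))I.
\]
It remains to bound $\tilde J$ from below.

For a power of two $\ell$, let $W^\ell$ be defined like $W_0$ with $\ell$ in place of $m$. It is a function of $W_0$ once $m\ge\ell$. Let $p^\ell$ be the law of $X_0$ given $W^\ell$ under $\theta^0$, and define $J^\ell$ by \eqref{eq:J} with $p^\ell$ in place of $p$. By martingale convergence, $p^\ell\to p$ in $L^1$. The map $p\mapsto pp^\top/(p\cdot f^0(y))$ is Lipschitz on the simplex, uniformly in $y$. So $J^\ell\to J$ uniformly.

Fix $y$ and a unit vector $x$, and let $h=(x\cdot p^\ell)/(p^\ell\cdot f^0(y))$. This is a function of $W^\ell$, bounded by $C$. The inequality $a^2/b\ge2ha-h^2b$, valid for $b>0$, gives
\[
x^\top\tilde J(y)x\ge\tilde\E\big[2h\,x_{X_0}-h^2(\tilde f_{X_0}(y)+\epsilon)\big].
\]
For fixed $\ell$, let $n\to\infty$ and then $\delta\to0$. The law of $(X_0,W^\ell)$ under $\tilde\Pb$ tends in total variation to its law under $\theta^0$. So the right-hand side tends, uniformly in $x$ and $y$, to
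\[
\E_{\theta^0}[2h\,x_{X_0}-h^2f^0_{X_0}(y)]=x^\top J^\ell(y)x.
\]
Choosing $\ell$ large, then $\delta$ small, proves \eqref{eq:efficient}.

\subsubsection{Choice of the oracle}

Consider the closed convex sets
\[
\cK_\omega=\Big\{v\in\R^K:\ v_l=0\text{ if }s_l<s,\quad\sum_{l\in T}v_l^2/\lambda_l\le|\omega|^{2s}\Big\}.
\]
They contain $0$ and increase with $|\omega|$. The support function of $\cK_\omega$ equals $|\omega|^s|z|_\lambda$ on $\R^U$ and $+\infty$ elsewhere. By Fenchel duality,
\[
G_\lambda(y,\omega)=\min_{v\in\cK_\omega}(e_k-v)^\top J(y)^{-1}(e_k-v).
\]
The minimizer is unique, bounded, even in $\omega$, and continuous in $(y,\omega)$ for $\omega\neq0$. It equals $e_k$ for $|\omega|\ge\omega_1:=\lambda_k^{-1/(2s)}$.

Multiply this minimizer by a continuous even function of $\omega$, with values in $[0,1]$, that vanishes on $[-\omega_0,\omega_0]$ and equals $1$ outside $[-2\omega_0,2\omega_0]$. Then convolve in $y$ with the Fej\'er kernel of degree $m_0$. Both operations preserve membership of $\cK_\omega$, by convexity. For $\omega_0$ small and $m_0$ large, we obtain a uniformly continuous function $v(y,\omega)\in\cK_\omega$ with the following properties. It is a trigonometric polynomial of degree at most $m_0$ in $y$, it equals $0$ for $|\omega|\le\omega_0$ and $e_k$ for $|\omega|\ge\omega_1$, and
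\begin{equation}\label{eq:vopt}
\iint(e_k-v)^\top J^{-1}(e_k-v)\le\iint G_\lambda+\eta.
\end{equation}

For $j\in\Z$ with $\nu_i\le|j|<\nu_{i+1}$, set $v^j=v(\cdot,\nu_i/N)$. Since $\nu_i\le|j|\le(1+\epsilon)\nu_i$,
\begin{equation}\label{eq:vj}
v^j(y)\in\cK_{j/N},\qquad v^j=0\text{ for }|j|\le\omega_0N,\qquad\sup_j\|v^j-v(\cdot,j/N)\|_\infty\to0.
\end{equation}
Let $v_B$ be the common value of $v^j$ over the frequencies of $B$. Beyond the last block $v^j=e_k$, so that
\begin{equation}\label{eq:split}
\cR_k((v_B)_B)=\frac1{n_1}\sum_{j\in\Z}\int_0^1(e_k-v^j)^\top\Sigma(e_k-v^j)+\sum_{j\in\Z}|\fc_j(v^j\cdot f)|^2.
\end{equation}
By \eqref{eq:efficient}, \eqref{eq:vopt} and the convergence of Riemann sums, the first term is at most
\[
N^{-2s}\Big\{(1+\eta)\Big(\iint G_\lambda+\eta\Big)+o(1)\Big\}.
\]

\subsubsection{The bias}

The coefficient $\fc_j(v^j\cdot u)$ depends only on the frequencies of $u$ within $m_0$ of $j$. By \eqref{eq:vj}, every $u\in L^2([0,1],\R^K)$ therefore satisfies
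\[
\sum_j|\fc_j(v^j\cdot u)|^2\le C\sum_{l:\,s_l\ge s}\ \sum_{|j|\ge\omega_0N/2}|\fc_j(u_l)|^2,
\]
where $C$ may now depend on $\lambda$ and $v$. For the functions $f_l$ with $s_l>s$, and for the fixed functions $f_l^0$ with $l\in T$, the inner sum is $o(N^{-2s})$. So we only have to treat the vector $u$ with $u_l=f_l-f^0_l$ for $l\in T$ and $u_l=0$ otherwise.

Fix an integer $q$. For $i\in\Z$, let $I_i=\{i,\dots,i+q-1\}$, and let $I_i^+$ be this interval enlarged by $m_0$ on each side. Let $u^i$ be the part of $u$ with frequencies in $I_i^+$, and set
\[
A_i=\sum_{l\in T}\lambda_l\sum_{j\in I_i^+}|j/N|^{2s}|\fc_j(u_l)|^2.
\]
If $|i|<\omega_0N/2$, then $v^j=0$ for all $j\in I_i$. Otherwise $j/i\to1$ uniformly over $j\in I_i^+$, and $\|u^i\|^2\le CA_i$. Since $v^i(y)\in\cK_{i/N}$, Cauchy--Schwarz at each point $y$ gives
\[
\|v^i\cdot u^i\|^2\le|i/N|^{2s}\sum_{l\in T}\lambda_l\|u^i_l\|^2\le(1+o(1))A_i.
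\]
By \eqref{eq:vj} and the uniform continuity of $v$, we get, uniformly in $i$,
\[
\Big(\sum_{j\in I_i}|\fc_j(v^j\cdot u)|^2\Big)^{1/2}\le\|v^i\cdot u^i\|+\sqrt q\max_{j\in I_i}\|v^j-v^i\|_\infty\|u^i\|\le(1+o(1))A_i^{1/2}.
\]
Squaring and summing over $i$ yields
\[
q\sum_j|\fc_j(v^j\cdot u)|^2\le(1+o(1))(q+2m_0)N^{-2s}\sum_{l\in T}\lambda_lL_l.
\]
As $q$ is arbitrary, the second term of \eqref{eq:split} is at most $N^{-2s}(\sum_{l\in T}\lambda_lL_l+o(1))$.

We now apply Proposition~\ref{prop:oracle}, with $a$ independent of $n$. By \eqref{eq:remainder} with $M=\lceil N\sqrt m\rceil$, its second term is $o(N^{-2s})$. Its last term and the complement of $\cE$ contribute at most $\Lambda/n=o(N^{-2s})$ to the risk. Thus, for small $\delta$,
\[
\limsup_nN^{2s}\sup_{\Theta_\delta}\E_\theta\|\hat f_{\hat\tau(k)}-f_k\|^2\le(1+\eta)(H(\lambda)+\eta).
\]
Since $\eta$ and $\lambda$ are arbitrary, the upper bound follows. \qed

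\subsection{Proof of Theorem \ref{th:exact}: lower bound}\label{sec:proof-lower}

We keep $N=n^{1/(2s+1)}$ and fix $\delta>0$. Call a function $r:[0,1]\times\R\to\R^U$ \emph{simple} if
\[
r(y,\omega)=\sum_ir^i(y)\one_{\{|\omega|\in I_i\}},
\]
where the $I_i$ are finitely many disjoint compact intervals of $(0,\infty)$ and the $r^i$ are nonzero trigonometric polynomials. Define
\[
\Phi(r)=\iint\frac{r_k^2}{1+r^\top Jr},\qquad S_l(r)=\iint|\omega|^{2s}r_l^2.
\]
We first show that $\Psi_k$ can be approached by values of $\Phi$. We then bound the Fisher information, and finally realize $\Phi(r)$ as a lower bound on a Bayes risk.

\subsubsection{The least favourable amplitude}

\begin{lemma}\label{lem:duality}
The supremum of $\Phi(r)$ over the simple functions $r$ with $S_l(r)<L_l$ for all $l\in T$ is at least $\Psi_k$.
\end{lemma}
\begin{proof}
The maximizer $z=z(y,\omega)$ in \eqref{eq:G} is unique by strict concavity, and it is continuous. Comparing it with $0$ gives $z^\top Jz\le2z_k$. Hence $z$ is bounded and $|z|^2\le C|z|_\lambda$, locally uniformly in $\lambda$. Also $z=0$ when $|\omega|^s\sqrt{\lambda_k}\ge1$.

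The derivative of the objective in \eqref{eq:G} with respect to $\lambda_l$ is $-|\omega|^sz_l^2/|z|_\lambda$. It is continuous in $(z,\lambda)$ if we give it the value $0$ where $|z|_\lambda=0$. Set $t=(|\omega|^s|z|_\lambda)^{1/2}$ and $r=z/t$, with $r=0$ where $t=0$. By the envelope theorem and dominated convergence, $H$ is differentiable and
\[
\partial_lH(\lambda)=L_l-S_l(r).
\]

Let $\eta>0$. Since $H(\lambda)\ge\sum\lambda_lL_l$, the function $H$ has a minimizer $\lambda$ on $[\eta,\infty)^T$. At this point $S_l(r)\le L_l$, with equality whenever $\lambda_l>\eta$. For $\omega\ne0$,
\[
\frac{r_k^2}{1+r^\top Jr}\ge2tr_k-t^2(1+r^\top Jr)=2z_k-z^\top Jz-|\omega|^s|z|_\lambda=G_\lambda+|\omega|^{2s}\sum_{l\in T}\lambda_lr_l^2.
\]
Integrating,
\[
\Phi(r)\ge H(\lambda)-\sum_{l\in T}\lambda_l(L_l-S_l(r))\ge\Psi_k-\eta\sum_{l\in T}L_l.
\]

It remains to make $r$ simple and the constraints strict. Replace $r$ by $(1-\eta')r\one_{\{|\omega|\ge\eta'\}}$. The constraints become strict, and $\Phi$ changes arbitrarily little when $\eta'$ is small. The new function is bounded, even in $\omega$, and supported in a compact set that avoids $\omega=0$. It can be approximated in $L^2$ on that set by simple functions. Both $S_l$ and $\Phi$ are continuous under this approximation, the latter because its integrand is Lipschitz in $r$.
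\end{proof}

\subsubsection{Fisher information in oscillating directions}

Fix $Q=Q^0$ and an integer $\ell$, and let $n'=\lceil n/\ell\rceil$. In the \emph{enlarged experiment}, we observe $Y_1,\dots,Y_{n'\ell}$ together with the hidden states $X_0,X_\ell,\dots,X_{n'\ell}$. A lower bound in this experiment is also a lower bound in the original one.

\begin{lemma}\label{lem:fisher}
Let $w$ be an $\R^K$-valued trigonometric polynomial and let $\eta>0$. For every large enough $\ell$, the following holds for all large enough $n$ and $j$. At any vector of densities $f$ with $\|f-f^0\|_\infty\le1/\log n$, the Fisher information of the enlarged experiment in the direction $w\varphi_j$ is at most $n(\int_0^1w^\top Jw+\eta)$.
\end{lemma}
\begin{proof}
Let $h=w\varphi_j$, which has integral zero for large $j$. The law of the revealed states does not depend on $f$. Given these states, the $n'$ segments of observations are independent and have centred scores. The information is therefore $n'\E S^2$, where $S$ is the score of the first segment.

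The likelihood of this segment is
\[
\sum_{x_1,\dots,x_{\ell-1}}\ \prod_{t=1}^\ell Q(x_{t-1},x_t)f_{x_t}(y_t).
\]
It is linear in each vector $f(y_t)$, so that
\[
S=\sum_{t=1}^\ell S_t,\qquad S_t=\frac{p^{(t)}\cdot h(Y_t)}{p^{(t)}\cdot f(Y_t)}.
\]
Here $p^{(t)}$ is the law of $X_t$ given $X_0$, $X_\ell$ and the other observations of the segment.

Replacing $f$ by $f^0$ multiplies each term of the likelihood by $1+O(\ell/\log n)$. So it changes $\E S^2$ by $o(1)$, uniformly in $j$, and we may assume that $f=f^0$.

Given the variables that define $p^{(t)}$, the observation $Y_t$ has density $p^{(t)}\cdot f^0$. Hence $\E S_t^2=\int h^\top J^{(t)}h$, where $J^{(t)}$ is defined by \eqref{eq:J} with $p^{(t)}$ in place of $p$. By the Riemann--Lebesgue lemma, this tends to $\int w^\top J^{(t)}w$ as $j\to\infty$.

For $t\ne t'$, integrating out all the other variables shows that $\E S_tS_{t'}$ is the integral of $\varphi_j(y)\varphi_j(y')$ against a bounded function on $[0,1]^2$ that does not depend on $j$. It tends to $0$ by Bessel's inequality.

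Finally, \eqref{eq:forget} and stationarity give $\ell^{-1}\sum_{t}J^{(t)}\to J$ uniformly as $\ell\to\infty$. This proves the lemma.
\end{proof}

\subsubsection{The prior}

Fix a simple function $r$ with $S_l(r)<L_l$ for all $l\in T$. Let $E_i$ be the span of the $\varphi_j$ with frequency in $NI_i$. Let $\zeta=(\zeta_i)$ be a standard Gaussian vector of $\bigoplus_iE_i$, with density $\gamma$, and set
\[
u=n^{-1/2}\sum_ir^i\zeta_i,\qquad f=f^0+u.
\]
For large $n$ we have $\int u=0$, the terms of the sum have disjoint sets of frequencies, and the map $\zeta\mapsto u$ is injective.

The function $u$ is a Gaussian trigonometric polynomial of degree $O(N)$ and pointwise variance $O(N/n)$. By Bernstein's inequality, its supremum is at most twice its maximum over a grid of $O(N)$ points. Hence
\[
\E\|u\|_\infty=O\big(\sqrt{N\log N/n}\big)=o(1/\log n).
\]
For $l\in U$, we have $|r^i_l\varphi_j|_s^2=(1+o(1))\lfloor j/2\rfloor^{2s}\|r^i_l\|^2$ as $j\to\infty$. Since $n=N^{2s+1}$, summing gives $\E|u_l|_s^2\to S_l(r)$. The map $\zeta\mapsto|u_l|_s$ is Lipschitz with constant $O(N^s/\sqrt n)=o(1)$. By the Gaussian Poincar\'e inequality, $|u_l|_s^2\to S_l(r)$ in probability. If $s_l<s$, it follows that $|u_l|_{s_l}\le CN^{s_l-s}|u_l|_s\to0$ in probability. If $s_l>s$, then $u_l=0$.

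Let $\chi_0(x)=\min(1,x_+)$ and
\[
\chi(\zeta)=\chi_0\big(2-2\|u\|_\infty\log n\big)\prod_{l\in[K]}\chi_0\Big(\frac{\sqrt{L_l}-|u_l|_{s_l}}{\eta_0}\Big).
\]
For a small enough constant $\eta_0>0$, the above shows that $\chi=1$ with Gaussian probability tending to one. Our prior on $\zeta$ is
\[
\mu=\gamma\chi^2\Big/\int\gamma\chi^2.
\]
It has compact support. On this support, $\|f-f^0\|_\infty\le1/\log n$ and $(Q^0,f)\in\Theta_\delta$.

\subsubsection{The van Trees inequality}

We use the following form of the inequality \citep{GL95}. Let $\mu$ be a compactly supported density on a Euclidean space, with $\sqrt\mu$ Lipschitz. Suppose that the likelihood is smooth in $\zeta$, with a support that does not depend on $\zeta$. Let $\mathcal J_d(\zeta)$ be its Fisher information in a direction $d$. Then for any affine function $a(\zeta)$ and any estimator $\check a$,
\begin{equation}\label{eq:vantrees}
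\E(\check a-a)^2\ge\frac{(\partial_da)^2}{4\int(\partial_d\sqrt\mu)^2+\int\mathcal J_d\,\mu}.
\end{equation}

Fix $\eta>0$. For each $i$, choose a scalar trigonometric polynomial $\phi_i$ so close to $r^i_k/(1+r^{i\top}Jr^i)$ that
\begin{equation}\label{eq:phi}
\int_0^1\big[2r^i_k\phi_i-\phi_i^2(1+r^{i\top}Jr^i)\big]\ge\int_0^1\frac{(r^i_k)^2}{1+r^{i\top}Jr^i}-\eta.
\end{equation}
Choose $\ell$ such that Lemma~\ref{lem:fisher} applies to all the functions $w=r^i\phi_i$.

Consider an index $j$ whose frequency lies in $NI_i$, at distance more than $\deg\phi_i$ from the endpoints. There are $(2+o(1))N|I_i|$ such indices. For each of them, $d=\phi_i\varphi_j$ belongs to $E_i$, and moving $\zeta$ in the direction $d$ moves $f$ in the direction $n^{-1/2}r^i\phi_i\varphi_j$. We apply \eqref{eq:vantrees} to $a=\langle f_k,\varphi_j\rangle$. For large $n$,
\[
\partial_da=n^{-1/2}\int_0^1r^i_k\phi_i,\qquad\|d\|^2=\int_0^1\phi_i^2,\qquad\mathcal J_d\le\int_0^1\phi_i^2\,r^{i\top}Jr^i+\eta.
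\]
The first two identities hold because $\varphi_j^2-1$ has a frequency larger than the degrees involved. The last bound is Lemma~\ref{lem:fisher}.

From the definition of $\chi$, we get $\|\partial_d\chi\|_\infty\le C(\log n+N^s)/\sqrt n=o(1)$. Therefore
\[
4\int(\partial_d\sqrt\mu)^2=\frac{\int\gamma\,(2\partial_d\chi-\chi\langle\zeta,d\rangle)^2}{\int\gamma\chi^2}\le\int_0^1\phi_i^2+o(1).
\]
Combine these bounds with \eqref{eq:vantrees}, the inequality $x^2/b\ge2x-b$ for $b>0$, and \eqref{eq:phi}. For large $n$, uniformly over these $j$ and over all estimators $\check f$,
\[
n\,\E\langle\check f-f_k,\varphi_j\rangle^2\ge\int_0^1\frac{(r^i_k)^2}{1+r^{i\top}Jr^i}-3\eta.
\]
Summing over $j$ and $i$, and bounding the minimax risk below by the Bayes risk, gives
\[
\liminf_n\frac nN\,\cR^*_{n,k}(\delta)\ge\Phi(r)-6\eta\sum_i|I_i|.
\]
Let $\eta\to0$ and apply Lemma~\ref{lem:duality}. Since $n/N=n^{2s/(2s+1)}$, the lower bound follows. \qed

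\end{document}
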